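\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dbarb}{\overline{\partial}_b}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\NL}{\dot{NL}^{1,Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp subelliptic Bourgain-Brezis inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, on every stratified group, the optimal size of the constants in the approximation lemma of Bourgain-Brezis and Wang-Yung. We extend the lemma to critical Triebel-Lizorkin spaces, in a range of exponents that is exact whenever the good directions generate an ideal. We also show that in every critical Besov or Triebel-Lizorkin space, a function is bounded modulo any closed invariant subspace containing enough Schwartz functions. This solves the Bourgain-Brezis problem for Hodge systems in all these spaces. It also removes all restrictions on the degree from the theorems of Wang-Yung for $\dbarb$ on the Heisenberg group.
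\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ways in which a function of critical smoothness can be corrected to a bounded function. We first recall the earlier results.

Let $G$ be a stratified group, with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_m$ and homogeneous dimension $Q=\sum_j j\dim V_j$. Fix a basis $X_1,\dots,X_{n_1}$ of $V_1$ and declare it orthonormal. Write $\nabla_bf=(X_1f,\dots,X_{n_1}f)$. For $Q\ge2$, the space $\NL$ of functions with $\nabla_bf\in L^Q$ is not contained in $L^\infty$, but one has the following substitute.

\begin{lemma}[Bourgain-Brezis \cite{BB2} on $\R^n$, Wang-Yung \cite{WY} in general]\label{lem:WY}
For each $\delta>0$ there is $C_\delta$ such that every $f\in\NL$ admits a function $F$ with
$$\sum_{k=2}^{n_1}\|X_k(f-F)\|_{L^Q}\le\delta\|\nabla_bf\|_{L^Q},\qquad \|F\|_{L^\infty}+\|\nabla_bF\|_{L^Q}\le C_\delta\|\nabla_bf\|_{L^Q}.$$
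\end{lemma}

Wang-Yung applied this to $(0,l)$-forms $f$ on the Heisenberg group $\Hn$. For $l\ne n-1$, they showed that if $\dbarb^*Y=f$ has a solution in $\NL$, then it has one in $L^\infty\cap\NL$. They deduced a Gagliardo-Nirenberg inequality for $2\le l\le n-2$, and for functions when $n\ge2$.

Bourgain-Brezis asked what happens for other orders of smoothness \cite[Open Problem 2]{BB2}. Throughout the paper we put
$$\alpha=Q/p.$$
By a \emph{critical space} we mean $\NL$, a Besov space $\dot B^{\alpha,p}_q$ with $1\le p<\infty$, or a Triebel-Lizorkin space $\dot F^{\alpha,p}_q$ with $1<p<\infty$, where $1\le q\le\infty$. The definitions are in Section~\ref{sect:LP}. On $\R^n$, Bousquet-Russ-Wang-Yung \cite{BRWY} proved an analog of Lemma~\ref{lem:WY} in $\dot F^{\alpha,p}_q$, $1<q<\infty$, with $\kappa<\min(p,n)$ good directions. For Hodge systems the following is known.

\begin{thm}[\cite{BB2}, \cite{BRWY}, \cite{A2}, \cite{D}]\label{thm:known}
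Let $1\le l\le n-1$. Every $l$-form on $\R^n$ with coefficients in $\cX$ has the same exterior derivative as a form with coefficients in $L^\infty\cap\cX$, in each of these cases:
\begin{enumerate}[(a)]
\item $\cX=\dot W^{1,n}$ (Bourgain-Brezis);
\item $\cX=\dot F^{\alpha,p}_q$ with $p>n-l$ and $1<q<\infty$ (Bousquet-Russ-Wang-Yung);
\item $\cX=\dot B^{\alpha,p}_q$ with $q\le p\le2$, or $\cX=\dot F^{\alpha,p}_q$ with $p\le q\le2$ (Ars\'enio);
\item $\cX=\dot F^{\alpha,p}_2$ (Dai-Deng-Shi-Wu-Yang).
\end{enumerate}
\end{thm}

Before (c) and (d), Ars\'enio \cite{A1} had treated all degrees for a sequence of exponents. See also \cite{BB1}, \cite{C2} for the divergence, and \cite[Section 9]{vS} for more general operators when $\cX=\dot W^{1,n}$.

To state our results, let $W$ be a subspace of $V_1$ with $\{0\}\neq W\ne V_1$, and let $\nabla_W$ be the gradient along $W$. Let $\mathfrak n$ be the ideal of $\mathfrak g$ generated by $W$. With $\mathfrak n^1=\mathfrak n$ and $\mathfrak n^{k+1}=[\mathfrak n,\mathfrak n^k]$, put
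$$D=\sum_{k\ge1}\dim\mathfrak n^k.$$
Since $\mathfrak n\ne\mathfrak g$ and $\mathfrak n^k\subseteq V_k\oplus\dots\oplus V_m$, we have $D\le Q-1$. Our first theorem is the optimal form of Lemma~\ref{lem:WY}, which corresponds to a hyperplane $W$.

\begin{thm}\label{thm:sharp}
Let $0<\delta\le1/2$. Every $f\in\NL$ admits a function $F$ with
\begin{equation}\label{eq:sharp}
\begin{gathered}
\|\nabla_W(f-F)\|_{L^Q}\le\delta\|\nabla_bf\|_{L^Q},\\
\|F\|_{L^\infty}\le A_\delta\|\nabla_bf\|_{L^Q},\qquad \|\nabla_bF\|_{L^Q}\le C_\delta\|\nabla_bf\|_{L^Q},
\end{gathered}
\end{equation}
where
$$A_\delta=C\Big(\log\frac1\delta\Big)^{1-1/Q},\qquad C_\delta=C\delta^{-D/(Q-D)}.$$
Conversely, for small $\delta$, any finite constants $A_\delta$, $C_\delta$ with this property satisfy $A_\delta\ge c(\log\frac1\delta)^{1-1/Q}$ and $C_\delta\ge c\,\delta^{-D/(Q-D)}$. Here $c,C>0$ depend only on $G$ and $W$.
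\end{thm}

For example, the best constant in Lemma~\ref{lem:WY} is comparable to $\delta^{-(n-1)}$ on $\R^n$, to $\delta^{-(2n+1)}$ on $\Hn$ for $n\ge2$, and to $\delta^{-1}$ on $\mathbb H^1$.

Next, let $D_0$ be the homogeneous dimension of the subalgebra generated by $W$. Then $D_0\le D$, with equality when this subalgebra is an ideal.

\begin{thm}\label{thm:TL}
Let $1<p<\infty$ and $1\le q\le\infty$.
\begin{enumerate}[(a)]
\item If $p\ge D$ and $0<\delta\le1/2$, then every $f\in\dot F^{\alpha,p}_q$ admits a function $F$ with
\begin{gather*}
\|\nabla_W(f-F)\|_{\dot F^{\alpha-1,p}_q}\le\delta\|f\|_{\dot F^{\alpha,p}_q},\\
\|F\|_{L^\infty}\le A_\delta\|f\|_{\dot F^{\alpha,p}_q},\qquad \|F\|_{\dot F^{\alpha,p}_q}\le C_\delta\|f\|_{\dot F^{\alpha,p}_q}.
\end{gather*}
For $p>D$ one can take $A_\delta=C(\log\frac1\delta)^{1/p'}$ and $C_\delta=C\delta^{-D/(p-D)}$. For $p=D$ one can take $A_\delta=C/\delta$ and $C_\delta=\exp(C\delta^{-p'})$.
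\item If $p<D_0$ and $\delta$ is small, then there is no finite $A_\delta$ for which the first two of these inequalities can be achieved for all $f$.
\end{enumerate}
\end{thm}

Thus on $\R^n$, approximation in $\kappa<n$ directions is possible if and only if $\kappa\le p$. On $\Hn$ with $n\ge2$, approximation in all but one direction is possible if and only if $p\ge2n+1$. When the subalgebra generated by $W$ is not an ideal, we leave the range $D_0\le p<D$ open.

An approximation theorem in $\dot F^{\alpha,p}_q$ on stratified groups was published by Curc\u a \cite{C1}. We quote it from memory, and do not use it; as we recall, its hypothesis is $\dim W<\min(p,n_1)$. By (b), such a condition cannot suffice on every group: take $G=\mathbb H^2$, $\dim W=3$ and $3<p<5$.

Although approximation fails for small $p$, its consequences survive. Let $\cS_0'$ be the space of tempered distributions modulo polynomials, with the weak-$*$ topology.

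\begin{thm}\label{thm:Z}
Let $E$ be a finite-dimensional vector space. Let $\cZ$ be a closed subspace of $\cS_0'(G;E)$ that is invariant under left translations and dilations. Suppose every vector of $E$ is the value at $0$ of some Schwartz function in $\cZ$. Let $\cX$ be any critical space. Then for every $E$-valued $f\in\cX$ there is $F$ with
$$f-F\in\cZ,\qquad \|F\|_{L^\infty}+\|F\|_{\cX}\le C\|f\|_{\cX}.$$
\end{thm}

\begin{cor}\label{cor:Hodge}
Theorem~\ref{thm:known} holds, with the above bound, for every critical space $\cX$ on $\R^n$ and every $1\le l\le n-1$.
\end{cor}

Open problem 1.3 of \cite{BRWY} asks whether the condition $\kappa<p$ can be dropped from the two theorems of that paper. The answer is therefore no for the approximation theorem, and yes for Hodge systems.

On $\Hn$, let $\Zbar_1,\dots,\Zbar_n$ be the tangential Cauchy-Riemann vector fields. Let $\Pi$ be the orthogonal projection onto the kernel of the Kohn Laplacian on $(0,l)$-forms; it is zero unless $l=0$ or $l=n$. In contrast with the de Rham complex, the $\dbarb$ complex turns out to have no exceptional degrees.

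\begin{thm}\label{thm:CR}
Let $n\ge1$, $Q=2n+2$, and let $\cX$ be a critical space on $\Hn$.
\begin{enumerate}[(a)]
\item For every function $f\in\cX$ there is $F$ with $\Zbar_kF=\Zbar_kf$ for all $k$, and $\|F\|_{L^\infty}+\|F\|_\cX\le C\|f\|_\cX$.
\item In every degree, if $\dbarb Y=f$ or $\dbarb^*Y=f$ has a solution $Y_0\in\cX$, then it has a solution with $\|Y\|_{L^\infty}+\|Y\|_\cX\le C\|Y_0\|_\cX$.
\item For $0\le l\le n$, every $(0,l)$-form $u\in L^{Q/(Q-1)}$ satisfies
$$\|u-\Pi u\|_{L^{Q/(Q-1)}}\le C\big(\|\dbarb u\|_{L^1+(\NL)^*}+\|\dbarb^*u\|_{L^1+(\NL)^*}\big).$$
\end{enumerate}
\end{thm}

The equations are understood in $\cS_0'$. For $\cX=\NL$ they hold in the ordinary sense of distributions.

All the positive results come from one construction. We write $f$ as a sum of atoms, and from each atom we subtract a bump that agrees with it at a single point. The main observation is that the points can be chosen so that the remainders, after averaging, have a bounded sum. For Theorem~\ref{thm:Z} the bump lies in $\cZ$. For the approximation theorems it is elongated, like the controlling functions of \cite{BB2} and \cite{WY}, but along the normal subgroup $\exp\mathfrak n$.

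Several ingredients are borrowed. The choice of points is dual to Proposition~\ref{prop:conc}, a variant of an estimate of Stolyarov \cite{St2} for the distance from a measure to point masses. That estimate also underlies \cite{A2} and \cite{D}, where it is combined with a nonlinear cancellation on spheres, which we do not need. The use of invariant subspaces follows Stolyarov's work \cite{St1} on $L^1$ estimates in $\R^n$, which reaches the Besov endpoint; see also \cite{St3}. Estimates of that kind are dual to the existence of $F\in L^\infty$, without the requirement $F\in\cX$. For $\dot B^{\alpha,p}_\infty$ we also use the product construction of Bourgain-Brezis. Finally, a one-dimensional Hilbertian relative of Theorem~\ref{thm:CR} appears in \cite{DRW}.

Sections~\ref{sect:pre}--\ref{sect:LP} contain the notation, the choice of points and the atomic decomposition. Theorem~\ref{thm:Z} is proved in Section~\ref{sect:Z}, and Theorems~\ref{thm:sharp} and~\ref{thm:TL} in Sections~\ref{sect:upper} and~\ref{sect:lower}. Section~\ref{sect:appl} gives the applications.

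\section{Preliminaries}\label{sect:pre}

We write $0$ for the identity of $G$, $t\cdot x$ for dilations, $d$ for the left-invariant Carnot-Carath\'eodory distance, and $|x|=d(0,x)$. A ball of radius $t$ has Haar measure $ct^Q$. If $B$ is a ball, $AB$ is the concentric ball with $A$ times the radius. The Hardy-Littlewood maximal operator $\cM$ is of weak type $(1,1)$ and bounded on $L^p$ for $p>1$.

Convolution is given by $f*g(x)=\int f(y)g(y^{-1}x)\,dy$. If $X$ is left-invariant and $X^R$ is its right-invariant counterpart, then $X(f*g)=f*Xg$ and $(Xf)*g=f*X^Rg$. We put
$$\omega_j(x)=2^{jQ}(1+2^j|x|)^{-Q-1},$$
so that $|f|*\omega_j\lesssim\cM f$.

Our construction has a parameter $R\ge2$. Implicit constants may depend on $G$, $W$, $\cZ$ and the exponents. They never depend on $R$, or on the integers $K$, $L$ and the number $M$ that appear later.

For $j\in\mathbb Z$, choose a maximal $R2^{-j}$-separated subset of $G$. Let $\cD_j$ be the family of balls of radius $R2^{-j}$ centered at its points, and let $\cD=\bigcup_j\cD_j$. A ball $B\in\cD_j$ has center $x_B$, \emph{generation} $j_B=j$ and radius $\ell_B=R2^{-j}$. We give it a parent, namely a ball of $\cD_{j-1}$ containing $x_B$. We write $B\preceq P$ if $B=P$ or $B$ is a descendant of $P$. In that case $d(x_B,x_P)\le2\ell_P-2\ell_B$, so $2B\subseteq2P$.

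For each $j$, fix a partition of unity $\{\eta_B\}_{B\in\cD_j}$, with $\eta_B\ge0$ supported in $2B$ and $|\nabla_b^k\eta_B|\lesssim\ell_B^{-k}$. Define the weights
$$w_B(x)=(1+d(x,x_B)/\ell_B)^{-Q-1}.$$
Then
\begin{equation}\label{eq:w}
\sum_{B\in\cD_j}w_B\lesssim1,\qquad \sum_{B\in\cD_j,\,B\preceq P}w_B\lesssim w_P.
\end{equation}
The first bound follows by comparison with an integral, and it gives the second on $4P$. Outside $4P$, the second sum has $O((\ell_P/\ell_B)^Q)$ terms, each $O((\ell_B/\ell_P)^{Q+1}w_P)$. By \eqref{eq:w} and H\"older's inequality,
\begin{equation}\label{eq:wp}
\Big\|\sum_{B\in\cD_j}c_B\ell_B^{-\alpha}w_B\Big\|_{L^p}\lesssim\|c\|_{\ell^p(\cD_j)},\qquad 1\le p<\infty.
\end{equation}

Finally, fix $\varepsilon=\frac12\min(1,\alpha)$ and let
$$k_B(x,y)=\min(1,2^{j_B}d(x,y))^\varepsilon.$$
A \emph{$B$-atom of height $\lambda_B$} is a function $a_B$ supported in $2B$ with
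$$|a_B(x)-a_B(y)|\le\lambda_Bk_B(x,y)\qquad\text{for all }x,y\in G.$$
In particular $|a_B|\le\lambda_B$.

\section{Some basic inequalities}\label{sect:basic}

The first proposition says that in most balls a measure is close to a point mass.

\begin{prop}\label{prop:conc}
Let $\mu$ be a probability measure on $G$, and put
$$\beta_B=\inf_{y\in G}\int w_B(x)k_B(x,y)\,d\mu(x).$$
Then $\sum_{B\in\cD}\beta_B^r\le C_r\log R$ for every $r>1$.
\end{prop}

\begin{proof}
Since $\beta_B\le1$, we may assume $r\le2$. Let $m_B=\int w_B\,d\mu$. Then $\beta_B\le m_B$. Averaging in $y$ against $w_B\,d\mu/m_B$, and using symmetry, we get
$$\beta_B^r\le m_B^{r-1}\beta_B\le2m_B^{r-2}\iint_{d(x,x_B)\le d(y,x_B)}w_B(x)w_B(y)k_B(x,y)\,d\mu(x)\,d\mu(y).$$
Write $t=d(x,y)$, and let $V(x,t)$ be the $\mu$-measure of the closed ball with center $x$ and radius $t$. In the region of integration $t\le2d(y,x_B)$, and this ball lies within distance $3d(y,x_B)$ of $x_B$. Hence
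$$m_B\gtrsim w_B(y)V(x,t),\qquad w_B(y)\lesssim(1+t/\ell_B)^{-1}.$$
As $r-2\le0$, it follows that $m_B^{r-2}w_B(y)\lesssim V(x,t)^{r-2}(1+t/\ell_B)^{1-r}$. Summing $w_B(x)$ over each generation by \eqref{eq:w}, we obtain
$$\sum_B\beta_B^r\lesssim\iint_{x\ne y}V(x,t)^{r-2}\sum_{j\in\mathbb Z}\min(1,2^jt)^\varepsilon\Big(1+\frac{2^jt}R\Big)^{1-r}d\mu(x)\,d\mu(y).$$
The sum in $j$ is $O(\log R)$. For fixed $x$ we have $\mu\{y:V(x,d(x,y))\le s\}\le s$, because this set is an increasing union of closed balls of measure at most $s$. Therefore
$$\int V(x,d(x,y))^{r-2}\,d\mu(y)\le\int_0^1s^{r-2}\,ds=\frac1{r-1},$$
which completes the proof.
\end{proof}

By \emph{random points} $(y_B)_{B\in\cG}$ we mean a finitely supported probability measure on $G^{\cG}$. The expectation $\mathbb E$ is thus a finite convex combination.

\begin{prop}\label{prop:points}
Let $\cG\subset\cD$ be finite, $\lambda_B\ge0$ for $B\in\cG$, and $1<s<\infty$. Then there are random points $y_B$ such that
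$$\sup_{x\in G}\ \mathbb E\sum_{B\in\cG}\lambda_Bw_B(x)k_B(x,y_B)\lesssim(\log R)^{1/s'}\|\lambda\|_{\ell^s(\cG)}.$$
\end{prop}

\begin{proof}
For $\mathbf y\in G^\cG$, the function $h_{\mathbf y}=\sum_B\lambda_Bw_Bk_B(\cdot,y_B)$ belongs to $C_0(G)$. Let $t$ be the distance from $0$ to the convex hull of these functions, and suppose $t>0$. By the Hahn-Banach theorem, there is a signed measure $\nu$ of total variation $1$ with $\int h_{\mathbf y}\,d\nu\ge t$ for all $\mathbf y$. Since $h_{\mathbf y}\ge0$, the same holds for $\mu=|\nu|$. Taking the infimum in each $y_B$ separately gives $t\le\sum_B\lambda_B\beta_B$. Now apply H\"older's inequality and Proposition~\ref{prop:conc} with $r=s'$.
\end{proof}

The next proposition is the source of all our $L^\infty$ bounds.

\begin{prop}\label{prop:correct}
Suppose $\Phi\colon G\to\mathrm{End}(E)$ satisfies
\begin{equation}\label{eq:Phi}
|\Phi(x)-\mathrm{Id}|\le A|x|,\qquad|\Phi(x)|\le A(1+|x|/R)^{-2Q-2}.
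\end{equation}
Let $\cG\subset\cD$ be finite, let $a_B$ be $E$-valued $B$-atoms of heights $\lambda_B$, and let $1<s<\infty$. Then there are random points $y_B$ such that
\begin{equation}\label{eq:u}
u(x):=\mathbb E\sum_{B\in\cG}\Phi\big(2^{j_B}\cdot(y_B^{-1}x)\big)\,a_B(y_B)
\end{equation}
satisfies
$$\Big|\sum_{B\in\cG}a_B-u\Big|\le C_{A,s}(\log R)^{1/s'}\|\lambda\|_{\ell^s(\cG)}\max_{B\in\cG}w_B.$$
\end{prop}

Note that a term of \eqref{eq:u} vanishes unless $y_B\in2B$.

\begin{proof}
By Proposition~\ref{prop:points}, it is enough to check that for all $x,y\in G$,
$$\big|a_B(x)-\Phi(2^{j_B}\cdot(y^{-1}x))a_B(y)\big|\lesssim\lambda_Bw_B(x)^2k_B(x,y).$$
If $x\in4B$, then $w_B(x)\simeq1$, and the left side is at most
$$|a_B(x)-a_B(y)|+C\lambda_B\min(1,2^{j_B}d(x,y))\lesssim\lambda_Bk_B(x,y).$$
If $x\notin4B$, the left side vanishes unless $y\in2B$. Then $k_B(x,y)=1$ and $d(x,y)\ge d(x,x_B)/2$, so the decay of $\Phi$ gives the claim.
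\end{proof}

\section{Littlewood-Paley theory and an atomic decomposition}\label{sect:LP}

Let $\cL=-\sum X_k^2$. By Hulanicki's theorem \cite{Hu}, for $b\in C_c^\infty([0,\infty))$ we have $b(4^{-j}\cL)f=f*\psi_j$, where $\psi_j(x)=2^{jQ}\psi(2^j\cdot x)$ and $\psi$ is a Schwartz function of integral $b(0)$. If $b$ vanishes near $0$, all moments of $\psi$ vanish.

Fix $b_0\in C_c^\infty((0,\infty))$ with $\sum_jb_0(4^{-j}t)=1$ for $t>0$, and let $\Delta_j=b_0(4^{-j}\cL)$. Then $f=\sum_j\Delta_jf$ in $\cS_0'$. The spaces $\dot B^{s,p}_q$ and $\dot F^{s,p}_q$ are defined by the norms
$$\|f\|_{\dot B^{s,p}_q}=\big\|2^{js}\|\Delta_jf\|_{L^p}\big\|_{\ell^q},\qquad\|f\|_{\dot F^{s,p}_q}=\big\|\|2^{js}\Delta_jf\|_{\ell^q}\big\|_{L^p}.$$
They are Banach spaces, continuously embedded in $\cS_0'$. For these facts see \cite{FM} and \cite{HRRV}. Choosing $b=1$ on the support of $b_0$, we get a Schwartz function $\tilde\psi$ with
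\begin{equation}\label{eq:rep}
\Delta_jf=(\Delta_jf)*\tilde\psi_j.
\end{equation}

The space $\NL$ will be handled through the inequalities
\begin{equation}\label{eq:NL}
\|f\|_{\dot F^{1,Q}_\infty}\lesssim\|\nabla_bf\|_{L^Q},\qquad\|X(f-F)\|_{L^Q}\le\|X(f-F)\|_{\dot F^{0,Q}_1},
\end{equation}
valid for $f\in\NL$, $F\in L^\infty$ and $X\in V_1$. For the first, write $\Delta_j=4^{-j}b(4^{-j}\cL)\cL$ with $b(t)=b_0(t)/t$, and move one derivative onto the kernel. This gives $2^j|\Delta_jf|\lesssim\cM(\nabla_bf)$. For the second, $\sum_j\Delta_jX(f-F)$ converges in $L^Q$ to a function which obeys the bound and differs from $X(f-F)$ by a polynomial $P$. Since $P+XF\in L^Q$, we have $\|P*\psi_j\|_{L^\infty}\to0$ as $j\to-\infty$ for every Schwartz $\psi$. Hence $P=0$.

\begin{prop}\label{prop:synth}
Let $u=\sum_ju_j$ be a finite sum, where $|\nabla_b^ku_j|\le2^{jk}g_j$ for $0\le k\le2Q+1$. Then for $1\le p<\infty$ and $1\le q\le\infty$,
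\begin{gather*}
\|u\|_{\dot F^{\alpha,p}_1}+\|\nabla_bu\|_{\dot F^{\alpha-1,p}_1}\lesssim\Big\|\sum_j2^{j\alpha}g_j\Big\|_{L^p},\\
\|u\|_{\dot B^{\alpha,p}_q}\lesssim\big\|2^{j\alpha}\|g_j\|_{L^p}\big\|_{\ell^q}.
\end{gather*}
\end{prop}

\begin{proof}
We have
$$|\Delta_iu_j|+2^{-i}|\Delta_i\nabla_bu_j|\lesssim\min(1,2^{-2Q(i-j)})\,g_j*\omega_i.$$
For $i\le j$ this follows by moving $\nabla_b$ onto the kernel. For $i>j$, write $\Delta_i=4^{-iQ}b(4^{-i}\cL)\cL^Q$ with $b(t)=t^{-Q}b_0(t)$. Since $\alpha\le Q$, multiplying by $2^{i\alpha}$ gives the bound $2^{-|i-j|\alpha}(2^{j\alpha}g_j)*\omega_i$. The Besov estimate now follows from Young's inequality. For the other estimate, put $i=j+h$ and sum in $h$, using
$$\Big\|\sum_j(2^{j\alpha}g_j)*\omega_{j+h}\Big\|_{L^p}\lesssim\Big\|\sum_j2^{j\alpha}g_j\Big\|_{L^p}.$$
This holds by duality, because $\cM$ is bounded on $L^{p'}$.
\end{proof}

Now let $f$ belong to a critical space. For $B\in\cD_j$ define
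\begin{equation}\label{eq:lambda}
f_B=\eta_B\Delta_jf,\qquad\lambda_B=\|w_B\Delta_jf\|_{L^\infty}.
\end{equation}
Observe that $w_B(x)\le w_B(y)(1+2^jd(x,y))^{Q+1}$. So \eqref{eq:rep} gives $w_B|\nabla_b^k\Delta_jf|\lesssim2^{jk}\lambda_B$ and, by H\"older's inequality, $\lambda_B\lesssim2^{j\alpha}\|w_B\Delta_jf\|_{L^p}$. Hence
\begin{equation}\label{eq:fB}
|\nabla_b^kf_B|\lesssim2^{jk}\lambda_B,\qquad\|\lambda\|_{\ell^p(\cD_j)}\lesssim2^{j\alpha}\|\Delta_jf\|_{L^p}.
\end{equation}
In particular $f_B$ is a $B$-atom of height $C\lambda_B$.

Take finitely many balls of $\cD_{-K}$, and let $\cF$ consist of these and their descendants of generation at most $K$. Put $f_\cF=\sum_{B\in\cF}f_B$. \emph{It suffices to prove our existence theorems for the functions $f_\cF$, or for the functions $\sum_{|j|\le K}\Delta_jf$, with uniform bounds in terms of the norm of $f$.} Indeed, $f_\cF\to\sum_{|j|\le K}\Delta_jf$ in $\cS_0'$ as the chosen balls exhaust $\cD_{-K}$, and these sums tend to $f$. In each of the two limits, a subsequence of the bounded functions $F$ converges weak-$*$ in $L^\infty$. The space $\cZ$ is closed, and the Besov and Triebel-Lizorkin norms are sequentially lower semicontinuous on $\cS_0'$ by Fatou's lemma.

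\begin{prop}\label{prop:atomic}
Let $1<p<\infty$ and $f\in\dot F^{\alpha,p}_\infty$, and let $\lambda_B$ be as in \eqref{eq:lambda}. There are $\cG\subseteq\cF$ and $B$-atoms $a_B$ of heights $C\lambda_B$ such that $f_\cF=\sum_{B\in\cG}a_B$ and
\begin{equation}\label{eq:atomic}
\|\lambda\|_{\ell^p(\cG)}+\Big\|\sum_{B\in\cG}\lambda_B\ell_B^{-\alpha}w_B\Big\|_{L^p}\lesssim\|f\|_{\dot F^{\alpha,p}_\infty}.
\end{equation}
Moreover, if $B,B'\in\cG$ have generations $j\ge j'$, and $AB\cap AB'\ne\emptyset$, then
\begin{equation}\label{eq:growth}
2^{j'\alpha}\lambda_{B'}\le C_A\,2^{-(j-j')\alpha/2}\,2^{j\alpha}\lambda_B.
\end{equation}
\end{prop}

\begin{proof}
Let $\cG$ consist of those $B\in\cF$ for which $\lambda_B\ell_B^{-\varepsilon}\ge\lambda_P\ell_P^{-\varepsilon}$ whenever $B\preceq P\in\cF$. Assign each $B\in\cF$ to the smallest $P\in\cG$ with $B\preceq P$. Then $\lambda_B\le(\ell_B/\ell_P)^\varepsilon\lambda_P$. Let $a_P$ be the sum of $f_B$ over the balls assigned to $P$. It is supported in $2P$. By \eqref{eq:fB} and bounded overlap,
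$$|a_P(x)-a_P(y)|\lesssim\lambda_P\sum_{h\ge0}2^{-h\varepsilon}\min(1,2^{j_P+h}d(x,y))\lesssim\lambda_Pk_P(x,y).$$
To prove \eqref{eq:growth}, let $P\succeq B$ have generation $j'$. Then $w_{B'}\le C_Aw_P$, so $\lambda_{B'}\le C_A\lambda_P\le C_A2^{(j-j')\varepsilon}\lambda_B$. Now use $\varepsilon\le\alpha/2$.

For \eqref{eq:atomic} we change aperture as in \cite{FeS}. Put $f_*=\sup_j2^{j\alpha}|\Delta_jf|$, and for $A\ge1$ let
$$N_A(x)=\sup\{2^{j\alpha}|\Delta_jf(y)|:j\in\mathbb Z,\ d(x,y)<A2^{-j}\}.$$
By \eqref{eq:rep}, $2^{j\alpha}|\Delta_jf(y)|\le C\cM f_*(z)$ whenever $d(y,z)<2^{-j}$. So if $N_A(x)>Ct$, then $\cM\one_{\{\cM f_*>t\}}(x)\gtrsim A^{-Q}$. The weak type inequality gives $|\{N_A>Ct\}|\lesssim A^Q|\{\cM f_*>t\}|$, and so $\|N_A\|_{L^p}\lesssim A^\alpha\|f_*\|_{L^p}$. By \eqref{eq:growth} and the definition of $\lambda_B$,
$$S:=\sum_{B\in\cG}\lambda_B\ell_B^{-\alpha}\one_B\lesssim\sup_B\lambda_B\ell_B^{-\alpha}\one_B\lesssim R^{-\alpha}\sum_{k\ge1}2^{-k(Q+1)}N_{2^kR}.$$
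Thus $\|S\|_{L^p}\lesssim\|f_*\|_{L^p}$, uniformly in $R$. Both terms on the left of \eqref{eq:atomic} are $O(\|S\|_{L^p})$. For the first, use $\lambda_B^p\simeq\int(\lambda_B\ell_B^{-\alpha}\one_B)^p$. For the second, use duality and $\int w_B|h|\lesssim\int_B\cM h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Z}}\label{sect:Z}

In this section $R=2$. By hypothesis, there is a Schwartz function $\Phi\colon G\to\mathrm{End}(E)$ with $\Phi(0)=\mathrm{Id}$ whose columns lie in $\cZ$. It satisfies \eqref{eq:Phi}. Any $u$ of the form \eqref{eq:u} lies in $\cZ$, and the sum $u_j$ of its terms of generation $j$ satisfies
\begin{equation}\label{eq:uj}
|\nabla_b^ku_j|\lesssim2^{jk}\sum_{B\in\cG\cap\cD_j}\lambda_Bw_B.
\end{equation}

First let $\cX=\dot F^{\alpha,p}_q$ or $\NL$. Apply Proposition~\ref{prop:correct} with $s=p$ to the atoms of Proposition~\ref{prop:atomic}, and put $F=f_\cF-u$. By \eqref{eq:atomic}, \eqref{eq:uj} and Proposition~\ref{prop:synth},
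$$\|F\|_{L^\infty}+\|u\|_{\dot F^{\alpha,p}_1}+\|\nabla_bu\|_{\dot F^{\alpha-1,p}_1}\lesssim\|f\|_{\dot F^{\alpha,p}_\infty}.$$
After passing to the limit, this settles $\dot F^{\alpha,p}_q$ for all $q$, and also $\NL$ by \eqref{eq:NL}.

Next let $\cX=\dot B^{\alpha,p}_q$ with $q<\infty$. Apply Proposition~\ref{prop:correct} with $s=\max(p,q,2)$ to the atoms $f_B$, $B\in\cF$. By \eqref{eq:fB} we have $\|\lambda\|_{\ell^s}\lesssim\|f\|_\cX$, so $\|f_\cF-u\|_{L^\infty}\lesssim\|f\|_\cX$. Also $\|u\|_\cX\lesssim\|f\|_\cX$, by \eqref{eq:uj}, \eqref{eq:wp} and Proposition~\ref{prop:synth}.

It remains to treat $\cX=\dot B^{\alpha,p}_\infty$, where $\lambda$ need not belong to any $\ell^s$ with $s<\infty$. Call $\{a_B\}_{B\in\cD}$ a \emph{smooth family with heights $\lambda$} if $\lambda$ vanishes outside finitely many generations, $a_B$ is supported in $2B$, and
$$|\nabla_b^ka_B|\le2^{j_Bk}\lambda_B,\qquad0\le k\le2Q+1.$$
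Put $[\lambda]=\sup_j\|\lambda\|_{\ell^p(\cD_j)}$. By Proposition~\ref{prop:synth}, $\|\sum a_B\|_\cX\lesssim[\lambda]$.

\begin{prop}\label{prop:block}
If $\{a_B\}$ is a smooth family with $[\lambda]\le1$, then
\begin{equation}\label{eq:block}
\sum_Ba_B=u+H+\sum_Ba_B',
\end{equation}
where $u\in\cZ$, $\|u\|_\cX+\|H\|_{L^\infty}\le C$, and $\{a_B'\}$ is a smooth family with $[\lambda']\le1/2$.
\end{prop}

By \eqref{eq:fB}, $\sum_{|j|\le K}\Delta_jf$ is the sum of a smooth family with $[\lambda]\lesssim\|f\|_\cX$. Iterating the proposition and summing the geometric series therefore finishes the proof of Theorem~\ref{thm:Z}.

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $L$ be a large integer and $s=\max(p,2)$. For $P\in\cD$, put
$$\cG_P=\{B\preceq P:j_B<j_P+L\},\qquad\Lambda_P=\|\lambda\|_{\ell^s(\cG_P)}.$$
Then $[\Lambda]\le L^{1/p}$. Proposition~\ref{prop:correct} and \eqref{eq:w} give $u_P\in\cZ$ such that $F_P=\sum_{B\in\cG_P}a_B-u_P$ satisfies $|F_P|\lesssim\Lambda_Pw_P$. Set
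$$F_i=\sum_{P\in\cD_i}F_P,\qquad u=\frac1L\sum_{P\in\cD}u_P.$$
These series converge boundedly, so $u\in\cZ$. Each $B$ lies in exactly $L$ of the families $\cG_P$. Hence $u$ obeys \eqref{eq:uj} with $\cG=\cD$, so that $\|u\|_\cX\lesssim1$, and
\begin{equation}\label{eq:Fi}
\sum_Ba_B=u+\frac1L\sum_iF_i.
\end{equation}
Since all $\lambda_B\le1$, we also have $|\nabla_b^kF_i|\lesssim2^{(i+L)k}$ for $1\le k\le2Q+1$.

For $B\in\cD_i$ let $\gamma_B=C_0\sum_{P\in\cD_i}\Lambda_Pw_P(x_B)$, and put $g_i=\sum_{B\in\cD_i}\gamma_B\eta_B$. For suitable constants $C_0$ and $C_1\ge1$,
$$|F_i|\le g_i\le\Gamma:=C_1L,\qquad|\nabla_b^kg_i|\lesssim\Gamma2^{ik}.$$
Following Bourgain-Brezis, define $H_i=0$ for all sufficiently negative $i$, and
$$H_{i+L}=(1-g_i/\Gamma)H_i+F_i.$$
Induction on $i$ gives $|H_i|\le\Gamma$. We claim that $|\nabla_b^kH_i|\lesssim\Gamma2^{ik}$ for $k\le2Q+1$. If this is known for all orders below $k$, the Leibniz rule gives
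$$\|\nabla_b^kH_{i+L}\|_{L^\infty}\le\|\nabla_b^kH_i\|_{L^\infty}+C\Gamma2^{(i+L)k},$$
and summing a geometric series proves it for $k$.

Now insert $F_i=H_{i+L}-H_i+g_iH_i/\Gamma$ into \eqref{eq:Fi}. Only finitely many $g_i$ are non-zero. We obtain \eqref{eq:block}, where $H$ is the average of $L$ consecutive $H_i$ with $i$ large, and
$$a_B'=\frac{\gamma_B}{L\Gamma}\,\eta_BH_{j_B}.$$
Thus $|H|\le C_1L$, and $\{a_B'\}$ is a smooth family with heights $\lambda_B'=C\gamma_B/L$. By \eqref{eq:w} and Schur's test,
\begin{equation}\label{eq:gain}
[\lambda']\lesssim L^{-1}[\Lambda]\le L^{1/p-1}.
\end{equation}
If $p>1$, we fix $L$ large and are done.

If $p=1$, then $[\lambda']\lesssim1$, and we repeat the construction on $\{a_B'\}$ with the same $L$. Call the resulting quantities $\Lambda'$ and $\lambda''$. For $P\in\cD_i$ let
$$\sigma_P=\sum_{i\le j_B<i+2L}\lambda_Bw_P(x_B),$$
so that $\sum_{P\in\cD_i}\sigma_P\lesssim L$. Within one generation $w_{B'}(x_B)=w_B(x_{B'})$. So for $i\le j<i+L$, \eqref{eq:w} gives
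$$\sum_{B\in\cD_j,\,B\preceq P}\lambda_B'\lesssim\frac1L\sum_{B'\in\cD_j}\Lambda_{B'}w_P(x_{B'})\lesssim\frac{\sigma_P}L.$$
In the last step we used $\Lambda_{B'}\le\sum_{B\in\cG_{B'}}\lambda_B$, and that $w_P$ is essentially constant on $2B'$. Since $s=2$, it follows that $\Lambda_P'\lesssim L^{-1/2}\sigma_P$, and so $[\Lambda']\lesssim L^{1/2}$. The first inequality in \eqref{eq:gain} now gives $[\lambda'']\lesssim L^{-1/2}$. Again we fix $L$ large.
\end{proof}

\section{Proof of Theorems~\ref{thm:sharp} and~\ref{thm:TL}: Upper bounds}\label{sect:upper}

Let $p>1$ and $p\ge D$. We first construct a bump $\Phi$ that varies slowly along the normal subgroup $N=\exp\mathfrak n$.

Fix a basis $\{U_l\}$ of $\mathfrak n$. Give $N$ the left-invariant Riemannian metric in which this basis is orthonormal, and let $\rho(z)$ be the distance from $0$ to $z\in N$. By Guivarc'h's theorem \cite{Gu}, the Haar measure of $N$ satisfies
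\begin{equation}\label{eq:Gu}
|\{\rho\le t\}|\simeq t^D,\qquad t\ge1.
\end{equation}
Also $|z|\lesssim1+\rho(z)$, since $z$ is a product of at most $1+\rho(z)$ elements of the compact set $\{\rho\le1\}$.

The ideal $\mathfrak n$ is graded, and $\mathfrak n\cap V_1=W$. Choose homogeneous vectors $Y_1,\dots,Y_e$, of non-increasing degrees, that form a basis of $\mathfrak g$ modulo $\mathfrak n$. Since $W\ne V_1$, we may take $Y:=Y_e$ to be a unit vector of $V_1$. Put $\sigma(s)=\exp(s_1Y_1)\cdots\exp(s_eY_e)$. Then $(z,s)\mapsto z\sigma(s)$ is a diffeomorphism from $N\times\R^e$ onto $G$, carrying $dz\,ds$ to Haar measure \cite[Section 1.2]{CG}.

In these coordinates $Y=\partial/\partial s_e$. Every left-invariant vector field is a combination of the $U_l$, acting on $z$, and the $\partial/\partial s_i$. Its coefficients are smooth and depend only on $s$, because it commutes with left translations by $N$. For $X\in W$, the identity $\sigma(s)\exp(tX)=\exp(t\,\mathrm{Ad}_{\sigma(s)}X)\sigma(s)$ shows that
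$$X=\sum_lc_l(s)U_l,$$
where each $c_l$ is a polynomial of degree less than $m$ in $s_e$.

Define $\chi_0$ and $\gamma$ on $N$, and a number $\tau$, by
\begin{align*}
\chi_0&=\min\big(1,(2-\rho/R)_+\big),&\gamma&=\frac1R,&\tau&=R^{D/p-1}&&\text{if }p>D,\\
\chi_0&=\min\Big(1,\frac{\log_+(2R/\rho)}{\log R}\Big),&\gamma&=\frac1{(1+\rho)\log R},&\tau&=(\log R)^{-1/p'}&&\text{if }p=D.
\end{align*}
Let $\chi=\chi_0*\zeta$, with convolution on $N$, where $\zeta$ is a fixed smooth probability density supported in $\{\rho\le1\}$. Then $\chi(0)=1$, and $\chi$ is supported in $\{\rho\le3R\}$. A left-invariant derivative of $\zeta$ of positive order has integral zero. So the same derivative of $\chi$ is controlled by the oscillation of $\chi_0$ on unit balls, and is $O(\gamma)$.

Take $\theta(s)=\theta_0(s_1,\dots,s_{e-1})\theta_1(s_e)$ smooth and supported in $[-1,1]^e$, with $\theta(0)=1$ and $\int t^i\theta_1(t)\,dt=0$ for $0\le i<m$. For a unit vector $X\in W$, put
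$$\Phi=\chi(z)\theta(s),\qquad\Psi=\sum_lU_l\chi(z)\int_{-\infty}^{s_e}(c_l\theta)(s_1,\dots,s_{e-1},t)\,dt.$$
The moment conditions ensure that both functions are supported in the tube
$$T=\{z\sigma(s):\rho(z)\le3R,\ s\in[-1,1]^e\}\subseteq\{|x|\le CR\}.$$
Regarding $\gamma=\gamma(z)$ as a function on $G$, we have for every $k\ge0$
\begin{equation}\label{eq:bump}
X\Phi=Y\Psi,\qquad|\nabla_b^k\Phi|\lesssim\one_T,\qquad|\nabla_b^k\Psi|\lesssim\gamma\one_T.
\end{equation}
As $\Phi(0)=1$, condition \eqref{eq:Phi} holds uniformly in $R$. By \eqref{eq:Gu},
\begin{equation}\label{eq:T}
|T|\simeq R^D,\qquad\|\gamma\one_T\|_{L^p}\lesssim\tau.
\end{equation}

The next proposition shows that the tubes behave as if they were disjoint.

\begin{prop}\label{prop:tubes}
Let $\cG$ and $\lambda$ be as in Proposition~\ref{prop:atomic}, and let $g=\one_T$ or $g=\gamma\one_T$. For any points $y_B\in2B$, the functions $h_B(x)=2^{j_B\alpha}\lambda_B\,g(2^{j_B}\cdot(y_B^{-1}x))$ satisfy
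$$\Big\|\sum_{B\in\cG}h_B\Big\|_{L^p}\lesssim\|g\|_{L^p}\|\lambda\|_{\ell^p(\cG)}.$$
\end{prop}

\begin{proof}
Let $T_B=y_B(2^{-j_B}\cdot T)\subseteq CB$, and let $\Omega_i$ be the union of the $T_B$ of generation $i$. A line $\{x\exp(tY):t\in\R\}$ that meets $T_B$ does so in one segment of length $2^{1-j_B}$, on which $h_B$ is constant.

Let $J$ be such a segment, $j=j_B$, and $i\ge j$. Then $J$ is covered by $O(1+2^{i-j}/R)$ balls of radius $R2^{-i}$, so it meets $O(1+2^{i-j}/R)$ tubes of generation $i$. Hence $|J\cap\Omega_i|\lesssim(2^{j-i}+1/R)|J|$. By Fubini's theorem,
$$\|h_B\one_{\Omega_i}\|_{L^p}\lesssim(2^{j-i}+1/R)^{1/p}\|h_B\|_{L^p}.$$
Put $L=\lceil(2/\alpha)\log_2R\rceil$ and $\nu_j=\sum_{i=j}^{j+L}\one_{\Omega_i}$. Since $LR^{-1/p}\lesssim1$, we get
$$\|\nu_{j_B}h_B\|_{L^p}\lesssim\|h_B\|_{L^p}=\lambda_B\|g\|_{L^p}.$$
It is therefore enough to prove the pointwise bound
$$\sum_Bh_B\lesssim\Big(\sum_B(\nu_{j_B}h_B)^p\Big)^{1/p}.$$

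Fix a point $x$ in one of the tubes. It lies in $O(1)$ tubes of each generation. Let $T_{B_0}\ni x$ have the largest possible generation $j_0$. The values of $g$ on $T$ differ by a factor of at most $4R$, so \eqref{eq:growth} gives
$$h_B(x)\lesssim R\,2^{-(j_0-j_B)\alpha/2}h_{B_0}(x).$$
Thus the generations below $j_0-L$ contribute $O(h_{B_0}(x))$ in total. As $j$ runs over the remaining generations with $x\in\Omega_j$, the numbers $\nu_j(x)$ are distinct positive integers. Since $\sum_{k\ge1}k^{-p'}<\infty$, H\"older's inequality finishes the proof.
\end{proof}

Now let $\|f\|_{\dot F^{\alpha,p}_\infty}\le1$. Apply Proposition~\ref{prop:correct}, with this $\Phi$ and $s=p$, to the atoms of Proposition~\ref{prop:atomic}, and put $F=f_\cF-u$. By \eqref{eq:bump} we have $Xu=Yv$, where $v$ is given by \eqref{eq:u} with $\Psi$ in place of $\Phi$. Apply Propositions~\ref{prop:synth} and~\ref{prop:tubes} to each realization of the random points, and then average. Using \eqref{eq:atomic} and \eqref{eq:T}, we obtain
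\begin{gather*}
\|F\|_{L^\infty}\lesssim(\log R)^{1/p'},\qquad\|\nabla_Wu\|_{\dot F^{\alpha-1,p}_1}\lesssim\tau,\\
\|u\|_{\dot F^{\alpha,p}_1}+\|\nabla_bu\|_{\dot F^{\alpha-1,p}_1}\lesssim R^{D/p}.
\end{gather*}
In the limit we get the same bounds with $u=f-F$.

It remains to make $\tau$ a small multiple of $\delta$. We take $R=C\delta^{-p/(p-D)}$ if $p>D$, and $R=\exp(C\delta^{-p'})$ if $p=D$. This proves Theorem~\ref{thm:TL}(a). Taking $p=Q>D$ and using \eqref{eq:NL} proves the first half of Theorem~\ref{thm:sharp}.

\section{Proof of Theorems~\ref{thm:sharp} and~\ref{thm:TL}: Lower bounds}\label{sect:lower}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:sharp}]
Let $f=\min(M,\log_+(1/|x|))$, so that $\|\nabla_bf\|_{L^Q}\lesssim M^{1/Q}$. Let $F$ satisfy \eqref{eq:sharp}; we may take it real. Put $v=f-F$. If $\|F\|_{L^\infty}\le M/4$, then almost everywhere
\begin{equation}\label{eq:v}
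v\ge3M/4\ \text{ on }\{|x|<e^{-M}\},\qquad v\le M/4\ \text{ on }\{|x|\ge1\}.
\end{equation}

First take $M=\log(1/\delta)$, and let $X\in W$ be a unit vector. If \eqref{eq:v} held, then
$$Me^{-M}\lesssim\|v(\cdot\,\exp(2X))-v\|_{L^Q}\le2\|Xv\|_{L^Q}\lesssim\delta M^{1/Q}.$$
This is false for small $\delta$. So $\|F\|_{L^\infty}>M/4$, and $A_\delta\gtrsim M^{1-1/Q}$.

To bound $C_\delta$, fix $\delta$ and take $M$ so large that \eqref{eq:v} holds. This is possible because $\|F\|_{L^\infty}\lesssim A_\delta M^{1/Q}$. For $R\ge2$, let $|h|_R$ be the infimum of $\sum|t_i|$ over all factorizations $h=\prod\exp(t_i\xi_i)$, where each $\xi_i$ is either a unit vector of $V_1$ or $R$ times a unit vector of $W$. This is a homogeneous norm. With $|\nabla_R\phi|:=|\nabla_b\phi|+R|\nabla_W\phi|$, we have
\begin{equation}\label{eq:transl}
\|\phi(\cdot\,h)-\phi\|_{L^Q}\le|h|_R\|\nabla_R\phi\|_{L^Q}.
\end{equation}

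We claim that $|h|_R\lesssim1$ on the tube $T$ of Section~\ref{sect:upper}. By Chow's theorem and scaling, in any stratified group an element of norm at most $t$ is a product of $O(1)$ factors $\exp(t_i\xi_i)$, with $|t_i|\lesssim t$ and $\xi_i$ in a given basis of the first layer. In particular $|h|_R\lesssim|h|$, which takes care of the factor $\sigma(s)$.

For the factor $z\in N$, note that $\mathfrak n$ is spanned by the vectors $\mathrm{Ad}_gX$, with $g\in G$ and $X$ a unit vector of $W$. We may choose the basis $\{U_l\}$ among these. Then $|\exp(tU_l)|_R\le C+|t|/R$. A path in $N$ lifts to a horizontal path of the same length in the free nilpotent group of step $m$ generated by the $U_l$. That group is stratified. So if $\rho(z)\le3R$, then $z$ is a product of $O(1)$ factors $\exp(tU_l)$ with $|t|\lesssim R$, and the claim follows. By homogeneity and \eqref{eq:T},
$$|\{|h|_R\le t\}|=c_Rt^Q,\qquad c_R\gtrsim R^D.$$

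We now apply the averaging argument of \cite{CS} to truncations of $v$. For integers $k$ with $M/4\le k<3M/4-1$, let $\Omega_k=\{v>k\}$ and $v_k=\min((v-k)_+,1)$. Choose $t$ with $c_Rt^Q=2|\Omega_k|$. If $x\in\Omega_{k+1}$, then $v_k(x)=1$, while $v_k(xh)=0$ for at least half of the $h$ with $|h|_R\le t$. Averaging the $Q$-th power of \eqref{eq:transl} over these $h$ gives
$$\|\nabla_Rv_k\|_{L^Q}^Q\gtrsim R^D|\Omega_{k+1}|/|\Omega_k|.$$
There are about $M/2$ such $k$, and by \eqref{eq:v} the product of the ratios is at least $e^{-QM}$. By the inequality of arithmetic and geometric means, $\|\nabla_Rv\|_{L^Q}^Q\gtrsim R^DM$. Comparing with \eqref{eq:sharp},
$$cR^{D/Q}\le1+C_\delta+R\delta\qquad\text{for all }R\ge2.$$
For small $\delta$, choose $R$ with $R\delta=cR^{D/Q}/2$. This gives $C_\delta\gtrsim\delta^{-D/(Q-D)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TL}(b)]
Let $\theta$ be smooth, with $0\le\theta\le1$, $\theta=1$ for $|x|\le1$, and $\theta=0$ for $|x|\ge2$. Put $f=\sum_{j=1}^M\theta(2^j\cdot x)$. By Proposition~\ref{prop:synth}, $\|f\|_{\dot F^{\alpha,p}_1}\lesssim M^{1/p}$. Suppose $F$ satisfies the first two inequalities in (a).

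Let $v=\eta*(f-F)$, where $\eta$ is a smooth probability density with support so small that $\|\eta*f-f\|_{L^\infty}\le1$. Then $v$ is smooth and bounded, and $\nabla_bv$ has at most polynomial growth. Convolution on the left commutes with left-invariant operators. So $g=\sup_i2^{i(\alpha-1)}|\Delta_i\nabla_Wv|$ satisfies $\|g\|_{L^p}\lesssim\delta M^{1/p}$.

The operator $\sum_{|i|\le K}\Delta_i$ has kernel $\psi_K-\psi_{-K-1}$, for a Schwartz function $\psi$ of integral $1$. Also $|(\nabla_Wv)*\psi_{-K}|\lesssim2^{-K}\|v\|_{L^\infty}$. Hence $\nabla_Wv=\sum_i\Delta_i\nabla_Wv$ at every point, and by \eqref{eq:rep},
\begin{equation}\label{eq:pot}
|\nabla_Wv|\lesssim\sum_{i\in\mathbb Z}2^{i(1-\alpha)}g*\omega_i\qquad\text{everywhere.}
\end{equation}

Let $H$ be the subgroup generated by $\exp W$. It is stratified, with first layer $W$ and homogeneous dimension $D_0$. Let $m_j$ be the mean of $v$ over $\{h\in H:|h|<2^{-j}\}$. The corresponding mean of $f$ is $M$ for $j=M$, and $O(1)$ for $j=0$. Thus
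$$|m_M-m_0|\ge M-C-CA_\delta M^{1/p}.$$
Let $\mu$ be the Haar measure of $H$, restricted to a sufficiently large fixed ball. The Poincar\'e inequality on $H$, followed by \eqref{eq:pot} and scaling, gives
$$|m_{j+1}-m_j|\lesssim2^{-j}\int|\nabla_Wv|(2^{-j}\cdot h)\,d\mu(h)\lesssim\int_Gg(x)\,2^{jQ/p'}U(2^j\cdot x)\,dx,$$
where $U=\sum_i2^{i(1-\alpha)}\mu*\omega_i$.

A ball of radius $t$ has $\mu$-measure $O(\min(1,t^{D_0}))$. Interpolating between $L^1$ and $L^\infty$, we get
$$\|\mu*\omega_i\|_{L^r}\lesssim\big(2^{iQ}\min(1,2^{-iD_0})\big)^{1/r'}.$$
For $r=p'$, the $i$-th term of $U$ therefore has norm $O(\min(2^i,2^{i(1-D_0/p)}))$. Since $p<D_0$, the series converges geometrically, and this persists for all $r$ near $p'$. By Chebyshev's inequality, the sets $E_k=\{U>2^k\}$ satisfy $\sum_{k\in\mathbb Z}2^k|E_k|^{1/p'}<\infty$.

A sum of distinct terms of a geometric progression is comparable to the largest of them, so
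$$\Big\|\sum_{j=0}^{M-1}2^{jQ/p'}\one_{E_k}(2^j\cdot x)\Big\|_{L^{p'}}\lesssim(M|E_k|)^{1/p'}.$$
Since $U\lesssim\sum_k2^k\one_{E_k}$, we conclude that $|m_M-m_0|\lesssim M^{1/p'}\|g\|_{L^p}\lesssim\delta M$. Letting $M\to\infty$ gives $\delta\gtrsim1$.
\end{proof}

\section{Proof of Corollary~\ref{cor:Hodge} and Theorem~\ref{thm:CR}}\label{sect:appl}

\begin{proof}[Proof of Corollary~\ref{cor:Hodge}]
Let $\cZ$ be the space of closed $l$-forms. If $\zeta\in C_c^\infty(\R^n)$ equals $1$ near $0$, then $d(\zeta x_{i_1}\,dx_{i_2}\wedge\dots\wedge dx_{i_l})$ lies in $\cZ$ and equals $dx_{i_1}\wedge\dots\wedge dx_{i_l}$ at $0$. So Theorem~\ref{thm:Z} applies.
\end{proof}

On $\Hn=\mathbb C^n\times\R$ we use the conventions of \cite{WY}, in which
$$\Zbar_k=\frac\partial{\partial\bar z_k}-iz_k\frac\partial{\partial t}.$$
The coefficients of $\dbarb u$ are constant linear combinations of the $\Zbar_k$-derivatives of the coefficients of $u$. The same is true of $\dbarb^*u$, with the conjugate fields $Z_k$.

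\begin{proof}[Proof of Theorem~\ref{thm:CR}]
Let $E=\mathbb C$, and let $\cZ$ be the common kernel of the $\Zbar_k$. Choose $\varphi\in C_c^\infty((1,2))$ of integral $1$, and put
$$\Phi(z,t)=\int e^{i\xi(t+i|z|^2)}\varphi(\xi)\,d\xi.$$
This is a Schwartz function with $\Phi(0)=1$. It lies in $\cZ$, because $\Zbar_k(t+i|z|^2)=0$. So (a) follows from Theorem~\ref{thm:Z}. If $\cX=\NL$, then $\Zbar_k(f-F)$ is a polynomial in $L^Q$, and hence vanishes as a distribution.

Applying (a), or its complex conjugate, to each coefficient of $Y_0$ gives (b).

For (c) we argue by duality as in \cite{WY}. We use two classical facts about the Kohn Laplacian; see \cite{FS} and \cite[Chapter XIII]{S}. First, $\Pi$ is bounded on $L^r$ for $1<r<\infty$. Second, every $(0,l)$-form $\phi\in C_c^\infty$ has a decomposition
$$\phi-\Pi\phi=\dbarb^*a+\dbarb b,\qquad\|\nabla_ba\|_{L^Q}+\|\nabla_bb\|_{L^Q}\lesssim\|\phi\|_{L^Q}.$$
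By (b), we may assume in addition that $\|a\|_{L^\infty}+\|b\|_{L^\infty}\lesssim\|\phi\|_{L^Q}$. Now
$$(u-\Pi u,\phi)=(u,\dbarb^*a)+(u,\dbarb b),$$
and we claim that
$$|(u,\dbarb^*a)|\le\|\dbarb u\|_{L^1+(\NL)^*}\big(\|a\|_{L^\infty}+\|\nabla_ba\|_{L^Q}\big).$$
This is clear when $a$ is a test form. In general, multiply $a$ by logarithmic cut-offs, whose gradients tend to $0$ in $L^Q$, and mollify on the left. This gives test forms that converge to $a$ in $\NL$ and are bounded by $\|a\|_{L^\infty}$, so the claim follows. The term $(u,\dbarb b)$ is estimated in the same way. Taking the supremum over $\|\phi\|_{L^Q}\le1$ proves (c).
\end{proof}

\end{document}
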